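\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lam}{Lam}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Formula and a Sharp Lower Bound for the Genus\\ of One Degree of Freedom Planar Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generic complex configurations of a planar linkage with one degree of freedom form a smooth curve, whose genus can be found by a probabilistic tropical algorithm of Schicho, Tewari and Warren. We give an explicit formula for this genus, and prove that a linkage with $2m$ rigid components has genus at least $(m-2)2^{m-1}+1$. The bound is attained for every $m$. It settles a conjecture of the same authors on linkages of genus one, and we deduce that the only genera below $17$ are $0$, $1$, $5$ and $7$. The method also proves the conjecture of Jackson and Owen that a minimally rigid graph on $n$ vertices has at least $2^{n-2}$ complex realisations up to rotations and translations.
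\end{abstract}

\section*{Introduction}

Let $G=(V,E)$ be a simple graph with a generic complex number attached to each edge. We consider the placements of the vertices in $\CC^2$ for which these numbers are the squared edge lengths, up to rotations and translations. If $G$ is minimally rigid, there are finitely many, and their number is the \emph{Laman number} $\Lam(G)$. It can be computed by a recursion found in \cite{capco} and extended to pairs of matroids in \cite{flip}. Jackson and Owen \cite{JO} proved that $\Lam(G)\ge 2^{|V|-2}$ when $G$ is planar, and conjectured the same bound for all minimally rigid graphs (see also \cite{GKT}). To our knowledge, this conjecture has remained open.

Deleting an edge from a minimally rigid graph gives a \emph{1-dof graph}, whose placements form a smooth curve. We call the maximal minimally rigid subgraphs of such a graph its \emph{links}; these are the rigid parts of the mechanism, and their number is always even. By \cite{LMSW}, the number of components of the curve is the product of the Laman numbers of the links, and the components share a common genus $g(G)$. Schicho, Tewari and Warren \cite{STW} showed that $g(G)$ is the genus of a tropical curve, and computed it by traversing that curve from a random starting point. In \cite{odd} they proved that $g(G)$ is odd unless $G$ has exactly two links, in which case it is zero. They also conjectured that genus one forces $G$ to have four links, and asked which odd numbers occur, leaving open whether three does.

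Our first result replaces the traversal by a formula. It expresses $g(G)$ as a sum over the NAC-colourings of $G$, in the sense of \cite{GLS}, and involves no random choices. Our main result is that a 1-dof graph with $2m$ links satisfies
$$(m-2)2^{m-1}+1\ \le\ g(G)\ \le\ (m-2)\binom{2m-1}{m}+1 .$$
The left hand side is the genus of $K_{2,m}$, found in \cite{STW}, so the lower bound is sharp for every $m$. It proves the genus one conjecture, and we use it to show that none of $3,9,11,13,15$ is the genus of a 1-dof graph. On the way we prove the conjecture of Jackson and Owen.

Both lower bounds come from placing all vertices generically on a line. Near such a placement, the length equations reduce to a system whose leading terms are quadrics, and we show that these quadrics form a complete intersection. For a minimally rigid graph, this gives a solution of multiplicity $2^{|V|-2}$. For a 1-dof graph it gives a curve singularity, whose Milnor fiber accounts for half of the required Euler characteristic. The other half is found on the rest of the singular curve, by letting the collinear placement vary.

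Several ingredients are taken from earlier work. The relation between NAC-colourings and points at infinity of a configuration curve is due to \cite{GLS}. The passage from edges to links comes from \cite{LMSW,odd}, and the observation that the links can be made collinear without changing the genus is the key step of \cite{odd}. B\'ezout counts of the kind used in our upper bound appear in \cite{wampler}.

\section{Products of Linear Spaces,\\ and the Precise Statement of the Results}

\subsection{Products of Linear Spaces}

Let $E$ be a finite set. Vectors in $\CC^E$ are multiplied and divided entry by entry, $\one$ is the all-ones vector, and $T_E:=(\CC^*)^E/\CC^*$. For $S\subseteq E$ we write $S^c:=E\setminus S$. A point of an irreducible variety is \emph{generic} if it lies in no proper subvariety defined over a fixed finitely generated field, over which the data at hand are defined.

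For a linear subspace $L\subseteq\CC^E$ we put $L^\circ:=\PP(L)\cap T_E$, and call $L$ \emph{loopless} if $L^\circ\ne\emptyset$. We write $L|S$ for the projection of $L$ to $\CC^S$, and $L/S\subseteq\CC^{S^c}$ for the space of vectors of $L$ vanishing on $S$. The matroid $M$ of $L$ has rank function $r(S):=\dim L|S$. The matroids of $L|S$ and $L/S$ are the restriction $M|S$ and the contraction $M/S$. A proper subset $S$ is a flat exactly when $L/S$ is loopless.

The \emph{product map} of two subspaces $L_1,L_2\subseteq\CC^E$ is
$$\mu:L_1^\circ\times L_2^\circ\to T_E,\qquad (s,t)\mapsto st .$$
Suppose that $\dim L_1+\dim L_2=|E|+1$. By \cite[Theorem~1.3]{flip}, the number of points in a generic fiber of $\mu$ depends only on the matroids $M_1,M_2$ of the two spaces. It is their \emph{flip product} $M_1*M_2$, and it is zero if either matroid has a loop. Otherwise, by \cite[Theorem~1.4]{flip}, for any $e\in E$ we have
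\begin{equation}\label{eq:rec}
M_1*M_2=\sum_{\substack{S_1\cup S_2=E\\ S_1\cap S_2=\{e\}}}\big((M_1/S_1)*(M_2|S_1^c)\big)\big((M_1|S_2^c)*(M_2/S_2)\big).
\end{equation}
Here the flip product on the empty set is $1$. On a nonempty set $E$, we take it to be $0$ whenever the two ranks do not add up to $|E|+1$.

\begin{definition}
Let $M$ be a matroid on $E$, and let $\emptyset\ne S\subsetneq E$. The \emph{multiplicity} of $S$ is
$$n_S:=\big((M|S)*(M/S^c)\big)\cdot\big((M/S)*(M|S^c)\big).$$
\end{definition}

Note that $n_S=n_{S^c}$, and that $n_S=0$ unless both $S$ and $S^c$ are flats.

\subsection{The Precise Statement of the Results}

Let $G=(V,E)$ be a connected graph with at least one edge, and orient its edges arbitrarily. Let $L_G\subseteq\CC^E$ be the space of vectors $(p_j-p_i)_{(i,j)\in E}$ with $p\in\CC^V$. Its matroid is the graphic matroid of $G$, so $r(S)=|V|-c(S)$, where $c(S)$ is the number of connected components of $(V,S)$.

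If an edge $e$ has edge vector $(\xi,\eta)\in\CC^2$, we put $s_e=\xi+i\eta$ and $t_e=\xi-i\eta$, so that its squared length is $s_et_e$. Pinning an edge $e_0$ to the unit segment amounts to setting $s_{e_0}=t_{e_0}=1$. Hence the generic configuration space of $G$, as defined in \cite{STW}, is the generic fiber of the product map of $(L_G,L_G)$. In particular, a minimally rigid graph with graphic matroid $M$ has $\Lam(G)=M*M$. Mirror images are counted separately, so a triangle has Laman number two.

Now let $G$ be a 1-dof graph with at least three vertices. Then $G$ is connected, $|E|=2|V|-4$, and the product map is dominant. Every edge lies in exactly one link, which may consist of that edge alone. Let $N(G)$ be the product of the Laman numbers of the links. We use the result of \cite{LMSW} that \emph{the generic fiber has exactly $N(G)$ irreducible components, all of the same genus $g(G)$}.

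A set $\emptyset\ne S\subsetneq E$ is a \emph{NAC-colouring} if no cycle of $G$ has exactly one edge in $S$ or exactly one edge in $S^c$. Equivalently, $S$ and $S^c$ are flats of the graphic matroid.

\begin{theorem}\label{thm:formula}
For every 1-dof graph $G$ we have
$$g(G)=1+\frac1{2N(G)}\sum_S n_S\,\big(|V|-c(S)-c(S^c)\big),$$
where $S$ runs over the NAC-colourings of $G$, and $n_S$ is taken in the graphic matroid.
\end{theorem}

Together with \eqref{eq:rec}, this is a deterministic combinatorial algorithm for the genus.

\begin{theorem}\label{thm:bounds}
A 1-dof graph $G$ has an even number $2m$ of links, and
$$(m-2)2^{m-1}+1\ \le\ g(G)\ \le\ (m-2)\binom{2m-1}{m}+1 .$$
For every $m\ge1$, the lower bound is attained by $K_{2,m}$.
\end{theorem}

\begin{corollary}\label{cor:small}
A 1-dof graph has genus $0$ if it has two links, genus $1$ if it has four, genus $5$ or $7$ if it has six, and genus at least $17$ otherwise.
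\end{corollary}

In particular, \cite[Conjecture~1]{odd} holds, and there is no 1-dof graph of genus three.

\begin{theorem}\label{thm:laman}
Every minimally rigid graph $G$ on $n\ge2$ vertices has $\Lam(G)\ge2^{n-2}$.
\end{theorem}

\section{The Generic Fiber at Infinity}

In this section we count the points at infinity of the generic fiber, and find a canonical divisor supported on them. Our curves may be disconnected, and degrees are summed over the components.

\subsection{Compactification}

Let $X$ be the permutohedral variety of $E$, obtained from $\PP(\CC^E)$ by blowing up all coordinate subspaces in order of increasing dimension. It is a smooth projective toric variety with torus $T_E$. Its boundary is $D=\sum D_S$, with one divisor for each $\emptyset\ne S\subsetneq E$, and $K_X+D\sim0$. The hyperplane $\{u_e=0\}$ pulls back to $\sum_{S\ni e}D_S$, and the open orbit of $D_S$ is $O_S=T_S\times T_{S^c}$. The inversion of $T_E$ extends to an automorphism $\iota$ of $X$ exchanging $D_S$ and $D_{S^c}$.

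If $L$ is loopless, then the closure $W$ of $L^\circ$ in $X$ is the maximal wonderful model of De Concini and Procesi \cite{DCP}. We use the following standard properties of this model.
\begin{enumerate}
\item The variety $W$ is smooth and transversal to every torus orbit.
\item We have $W\cap O_S=(L|S)^\circ\times(L/S)^\circ$, which is empty unless $S$ is a flat.
\item If $S$ is a flat, then $W\cap D_S$ is the divisor arising from the blow-up of the subspace $\PP(L/S)\subset\PP(L)$, which has codimension $r(S)$.
\end{enumerate}
Let $I$ be a basis of the matroid of $L$. Then $-\sum_{e\in I}\{u_e=0\}$ is a canonical divisor of $\PP(L)$. By the third property and the formula for the canonical divisor of a blow-up,
\begin{equation}\label{eq:KW}
K_W\sim\sum_S\big(r(S)-1-|I\cap S|\big)\,D_S|_W .
\end{equation}

\subsection{The Canonical Degree}

\begin{proposition}\label{prop:formula}
Let $L_1,L_2\subseteq\CC^E$ be loopless subspaces with the same matroid $M$, of rank $d$. Suppose that $|E|=2d-2$ and that the product map is dominant. Let $\overline\cC$ be the smooth compactification of its generic fiber. Then
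$$\deg K_{\overline\cC}=\sum_S n_S\big(r(S)+r(S^c)-d-1\big)\qquad\text{and}\qquad\sum_Sn_S\le2\binom{2d-3}{d-1}.$$
\end{proposition}

\begin{proof}
Let $\lambda\in T_E$ be generic. Projection to $s$ identifies the fiber over $\lambda$ with $L_1^\circ\cap\lambda\,\iota(L_2^\circ)$. Let $W_1$ and $W_2$ be the closures in $X$ of $L_1^\circ$ and $\lambda\,\iota(L_2^\circ)$.

The torus acts transitively on each orbit $O$, so by Kleiman's theorem \cite{kleiman} the varieties $W_1\cap O$ and $W_2\cap O$ are transversal in $O$. By the first property above, their intersection is empty or has dimension $1-\operatorname{codim}O$, and $W_1$ and $W_2$ are transversal in $X$. Therefore $W_1\cap W_2$ is a smooth curve which meets the boundary only in the orbits $O_S$, and meets these transversally. So $W_1\cap W_2=\overline\cC$.

By the second property, $\overline\cC\cap O_S$ is the product of generic fibers of the product maps of $(L_1|S,\,L_2/S^c)$ and $(L_1/S,\,L_2|S^c)$. The dimensions of these four spaces add up to $2d=(|S|+1)+(|S^c|+1)$. So either both pairs satisfy the rank condition for the flip product, or one of the two fibers is empty for dimension reasons. In both cases $D_S\cdot\overline\cC=n_S$.

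Formula \eqref{eq:KW} holds for $W_1$, and it holds for $W_2$ with $S$ replaced by $S^c$ in the coefficients. We use the same basis $I$ for both. Adjunction gives
$$K_{\overline\cC}\sim(K_{W_1}+K_{W_2}-K_X)|_{\overline\cC}\sim\sum_S\big(r(S)+r(S^c)-2-|I|+1\big)D_S|_{\overline\cC},$$
which proves the first claim.

For the second, fix $e\in E$. The pullbacks of $\cO(1)$ under $s:\overline\cC\to\PP(L_1)$ and $t:\overline\cC\to\PP(L_2)$ have degrees $\sum_{S\ni e}n_S$ and $\sum_{S\not\ni e}n_S$. Each degree counts isolated solutions in $\PP^{d-1}\times\PP^{d-1}$ of one generic linear equation on one factor, together with the $2d-3$ bilinear equations $\lambda_es_ft_f=\lambda_fs_et_e$ for $f\ne e$. By the bihomogeneous B\'ezout theorem, each is at most $\binom{2d-3}{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $L_1=L_2=L_G$ and $d=|V|-1$ in Proposition~\ref{prop:formula}. Then $\deg K_{\overline\cC}=N(G)(2g(G)-2)$, and $r(S)+r(S^c)-d-1=|V|-c(S)-c(S^c)$.
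\end{proof}

\section{Collinear Realisations}\label{sec:collinear}

Throughout this section, $L\subseteq\CC^E$ is loopless of dimension $d$, and $\mu$ is the product map of $(L,L)$. We fix a generic $x\in L$ and study $\mu$ near the point $P:=(x,x)$. When $L=L_G$, this point is a generic placement of the vertices on a line.

\subsection{The Quadrics at a Collinear Realisation}

Since $(y+ax)^2-y^2\in xL$ for all $y\in L$ and $a\in\CC$, there is a well-defined map
$$q:L/\langle x\rangle\to\CC^E/xL,\qquad q(y)=y^2 .$$
It consists of $|E|-d$ quadratic forms in $d-1$ variables.

\begin{lemma}\label{lem:local}
There are holomorphic coordinates $(w,y)\in\CC^{d-1}\times L/\langle x\rangle$ centred at $P$, and coordinates on $T_E$ centred at $x^2$, in which
$$\mu(w,y)=(w,F(w,y)),\qquad F(0,y)=q(y)+O(|y|^3).$$
On $\{w=0\}$ we have $s=x+y+O(|y|^2)$ and $t=x-y+O(|y|^2)$.
\end{lemma}

\begin{proof}
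Fix $e\in E$. Let $H\subset\CC^E$ be the hyperplane $\{u_e=0\}$, and identify $L/\langle x\rangle$ with $L_0:=L\cap H$. Near $P$ we can write $s=x+v+y$ and $t=x+v-y$ with $v,y\in L_0$. Then
$$x^2-st=-2xv-v^2+y^2\in H .$$
Choose a complement of $xL_0$ in $H$; it maps isomorphically to $\CC^E/xL$. Let $w$ and $F$ be the components of $x^2-st$ in $xL_0$ and in this complement. By the inverse function theorem, $(w,y)$ is a coordinate system. On $\{w=0\}$ we have $v=O(|y|^2)$, and the claims follow.
\end{proof}

If $y\in L\setminus\langle x\rangle$ satisfies $q(y)=0$, then $\tau:=y/x$ is a non-constant vector with $\tau x\in L$ and $\tau^2x\in L$. The next lemma restricts such vectors, and is the main step towards both lower bounds. The \emph{level sets} of $\tau$ are the maximal subsets of $E$ on which it is constant.

\begin{lemma}\label{lem:key}
Let $\tau\in\CC^E$ be non-constant, with level sets $E_1,\dots,E_k$. Suppose that $\tau x\in L$ and $\tau^2x\in L$. Then
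\begin{equation}\label{eq:key}
\sum_{i=1}^k\big(2r(E_i)-1\big)\le2d-2 .
\end{equation}
Moreover, if the entries of $\tau$ are pairwise distinct, then $L+\tau L=\CC^E$.
\end{lemma}

\begin{proof}
Consider the set of pairs $(\tilde x,\tilde\tau)\in L\times\CC^E$ such that $\tilde\tau$ is constant on each $E_i$, and both $\tilde\tau\tilde x$ and $\tilde\tau^2\tilde x$ lie in $L$. Divide this algebraic set into finitely many smooth locally closed pieces. As $x$ is generic, generic smoothness shows that the piece containing $(x,\tau)$ projects submersively to $L$ at that point. So $\tau$ extends to a holomorphic function on a neighbourhood of $x$ in $L$ which satisfies the same conditions.

Let $\tau'(u)$ be its derivative at $x$ in the direction $u\in L$. This vector is constant on each $E_i$. Differentiating the two conditions gives
\begin{equation}\label{eq:diff}
\tau u+\tau'(u)x\in L,\qquad\tau^2u+2\tau\tau'(u)x\in L .
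\end{equation}
It follows that for all $z\in\CC$ and $u\in L$, the vector
$$\Phi_z(u):=(\tau-z)^2u+2(\tau-z)\tau'(u)x$$
lies in $L$. The vectors $x$ and $\tau x$ are independent, so we can extend them to a basis $x,\tau x,u_1,\dots,u_{d-2}$ of $L$. Taking determinants with respect to this basis, we define
$$\Delta(z):=\det\big((\tau-z)x,\ \tau(\tau-z)x,\ \Phi_z(u_1),\ \dots,\ \Phi_z(u_{d-2})\big).$$
The columns have degrees $1,1,2,\dots,2$ in $z$, with leading coefficients $-x,-\tau x,u_1,\dots,u_{d-2}$. So $\Delta$ is a monic polynomial of degree $2d-2$.

Let $a_i$ be the value of $\tau$ on $E_i$. The restriction to $E_i$ of each column has the form
$$(z-a_i)\,\gamma\,x|_{E_i}+(z-a_i)^2\,v,\qquad\gamma\in\CC,\quad v\in L|E_i .$$
Choose linear coordinates on $L$ such that the first $r(E_i)$ of them factor through $L|E_i$, and all of these except the first vanish on $x$. This changes $\Delta$ by a nonzero constant factor. The first row of the matrix is now divisible by $z-a_i$, and the next $r(E_i)-1$ rows are divisible by $(z-a_i)^2$. Hence $\Delta$ vanishes to order at least $2r(E_i)-1$ at $a_i$. The numbers $a_i$ are distinct, so \eqref{eq:key} follows.

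For the last claim, multiply the first vector in \eqref{eq:diff} by $2\tau$ and subtract the second. This gives $\tau^2u\in L+\tau L$ for all $u\in L$, so $L+\tau L$ is closed under multiplication by $\tau$. If $\tau$ has distinct entries, then every vector in $\CC^E$ is a polynomial in $\tau$. So $L+\tau L$ is an ideal of the ring $\CC^E$, and it contains the unit $x$.
\end{proof}

\begin{remark}
The polynomial $\Delta$ is the Jacobian of the family of conics $z\mapsto(\tau-z)^2x$, which covers $\PP(L)$. The proof is an explicit version of the classical argument that rational curves through a generic point are free, see \cite[Section~II.3]{kollar}.
\end{remark}

\subsection{The Lower Bound for Laman Numbers}

\begin{proposition}\label{prop:laman}
Suppose that $|E|=2d-1$, and that $|S|\le2r(S)-1$ for all nonempty $S\subseteq E$. Then the matroid $M$ of $L$ satisfies $M*M\ge2^{d-1}$.
\end{proposition}

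\begin{proof}
If $q$ had a nontrivial zero, then Lemma~\ref{lem:key} would give
$$2d-1=\sum_i|E_i|\le\sum_i\big(2r(E_i)-1\big)\le2d-2 .$$
So $q$ consists of $d-1$ quadratic forms in $d-1$ variables with no common nontrivial zero. By Lemma~\ref{lem:local} and \cite[Corollary~12.4]{fulton}, the point $P$ is isolated in its fiber and has multiplicity $2^{d-1}$. The source and target of $\mu$ are smooth of the same dimension. Hence $\mu$ restricts to a branched covering of degree $2^{d-1}$ from a neighbourhood of $P$ onto a neighbourhood of $x^2$. The latter contains generic points, and these have at least $2^{d-1}$ preimages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laman}]
We have $d=\dim L_G=n-1$ and $|E|=2n-3=2d-1$. A connected subgraph on $n'\ge2$ vertices has rank $n'-1$ and at most $2n'-3$ edges. Summing over the components of $S$ gives $|S|\le2r(S)-1$ for every nonempty $S\subseteq E$, so Proposition~\ref{prop:laman} applies.
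\end{proof}

\section{The Genus and the Number of Links}

In this section we prove Theorem~\ref{thm:bounds}. We first describe one component of the configuration curve using a single coordinate for each link, and then degenerate to a fiber containing a collinear point.

\subsection{From Edges to Links}

The following construction is the subgraph map of \cite{LMSW,odd}, written for linear spaces. Let $L_1,L_2\subseteq\CC^E$ have the same matroid $M$ and a dominant product map $\mu$. Let $S_1,\dots,S_k\subseteq E$ be disjoint sets with $|S_i|=2r(S_i)-1$. Let $Y$ be the variety of triples $(\sigma,\rho,\lambda)$, where
$$\sigma\in\prod_i(L_1|S_i)^\circ,\qquad\rho\in\prod_i(L_2|S_i)^\circ,\qquad\lambda\in T_E,$$
and $\lambda$ restricts to $\sigma_i\rho_i$ in $T_{S_i}$ for each $i$. Then $\mu$ factors through the map $\Psi:L_1^\circ\times L_2^\circ\to Y$ which records $st$ and the restrictions of $s$ and $t$.

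\begin{lemma}\label{lem:factor}
The map $\Psi$ is dominant, and the generic fiber of $\mu$ is a disjoint union of $\prod_i\big((M|S_i)*(M|S_i)\big)$ generic fibers of $\Psi$.
\end{lemma}

\begin{proof}
The restriction $T_E\to\prod_iT_{S_i}$ is a split surjection of tori. So $Y$ is irreducible, and it has dimension $|E|-1$ because $2(r(S_i)-1)=|S_i|-1$. As $\mu$ is dominant, the image of $\Psi$ also has dimension $|E|-1$, so $\Psi$ is dominant. The projection $Y\to T_E$ is generically finite, its degree is the stated product, and the preimages of a generic point are generic.
\end{proof}

\begin{definition}
A loopless subspace, or its matroid, is \emph{strictly sparse} if $|S|\le2r(S)-2$ for every set $S$ with at least two elements.
\end{definition}

\begin{lemma}\label{lem:links}
A 1-dof graph $G$ has an even number $2m$ of links. There are subspaces $\Lambda_\sigma,\Lambda_\rho\subseteq\CC^{2m}$ of dimension $m+1$, with the same strictly sparse matroid, such that the generic fiber of their product map is an irreducible curve of genus $g(G)$.
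\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:factor} to $(L_G,L_G)$ and the edge sets $S_1,\dots,S_k$ of the links. The configuration curve is a disjoint union of $N(G)$ generic fibers of $\Psi$, and it has $N(G)$ components. So the generic fiber of $\Psi$ is an irreducible curve of genus $g(G)$.

Let $(\sigma,\rho,\lambda)\in Y$ be generic, choose representatives $\sigma_i,\rho_i\in(\CC^*)^{S_i}$, and put
$$\Lambda_\sigma:=\{a\in\CC^k:(a_1\sigma_1,\dots,a_k\sigma_k)\in L_G\}.$$
Define $\Lambda_\rho$ in the same way. Since $\sigma$ and $\rho$ are generic points of the same irreducible variety, the two spaces have the same matroid $M'$. Write $\lambda=(\gamma_i\sigma_i\rho_i)_i$. The fiber of $\Psi$ is then the fiber of the product map of $(\Lambda_\sigma,\Lambda_\rho)$ over the generic point $\gamma$. Hence this product map is dominant, and $M'$ is loopless. If $M'$ has rank $m+1$, then the fiber has dimension $2m-(k-1)$, so $k=2m$.

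It remains to prove strict sparsity. Let $r$ be the rank function of $M'$. For every nonempty $S$, the product map of $(\Lambda_\sigma|S,\Lambda_\rho|S)$ is dominant, so $|S|\le2r(S)-1$. Suppose that equality holds for some $S$ with $|S|\ge2$. Then $r(S)\ge2$, and Proposition~\ref{prop:laman}, applied to $\Lambda_\sigma|S$, gives $(M'|S)*(M'|S)\ge2$. By Lemma~\ref{lem:factor} for the single set $S$, the generic fiber of the product map of $(\Lambda_\sigma,\Lambda_\rho)$ is disconnected, which is a contradiction.
\end{proof}

\subsection{The Collinear Fiber}

\begin{proposition}\label{prop:genus}
Let $L\subseteq\CC^E$ be strictly sparse of dimension $m+1$, where $|E|=2m\ge4$. Then the product map $\mu$ of $(L,L)$ is dominant, and every component of its generic fiber has genus at least $(m-2)2^{m-1}+1$.
\end{proposition}

For the proof we keep the notation of Section~\ref{sec:collinear}, and put $b:=2^{m-1}$ and $\cC_0:=\mu^{-1}(x^2)$. We begin with the structure of $\cC_0$ near $P$. For background on Milnor fibers of isolated complete intersection singularities, see \cite{looijenga}.

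\begin{lemma}\label{lem:milnor}
Near $P$, the fiber $\cC_0$ consists of $b$ smooth branches, and $\mu$ is a submersion along them away from $P$. Each branch has a parametrisation
\begin{equation}\label{eq:branch}
s=x+\theta y+O(\theta^2),\qquad t=x-\theta y+O(\theta^2),\qquad\text{where }xL+yL=\CC^E .
\end{equation}
The Milnor fiber of $\mu$ at $P$ is connected, and its Euler characteristic is $-(m-2)b$.
\end{lemma}

\begin{proof}
Let $y$ be a nontrivial zero of $q$, and let $\tau=y/x$. Strict sparsity and Lemma~\ref{lem:key} give
$$2m=\sum_i|E_i|\le\sum_i\big(2r(E_i)-1\big)\le2m .$$
So $|E_i|=2r(E_i)-1$ for each $i$, which forces every level set to be a singleton. The last part of Lemma~\ref{lem:key} now gives $xL+yL=\CC^E$. This says that the derivative $u\mapsto2yu$ of $q$ at $y$ is surjective. Hence the $m-1$ quadrics of $q$ meet transversally in $b$ points of $\PP^{m-1}$.

By Lemma~\ref{lem:local}, the maps $F_\theta(y):=\theta^{-2}F(0,\theta y)$ form a holomorphic family whose member at $\theta=0$ is $q$. The implicit function theorem, applied at the $b$ points, gives the claims about the branches. In particular, $P$ is an isolated complete intersection singularity of $\cC_0$.

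For all small $\theta$ and $\kappa$, the fiber $F_\theta^{-1}(\kappa)$ is transversal to the unit sphere. So the same family identifies the Milnor fiber at $P$ with that of $q$, whose interior is diffeomorphic to the affine curve $\{q=\kappa\}$ for generic $\kappa$. The projective closure of this curve is a smooth complete intersection of $m-1$ quadrics in $\PP^m$. It is connected, has canonical degree $(m-3)b$, and has $b$ points at infinity. The Euler characteristic of the affine curve is therefore $-(m-3)b-b$.
\end{proof}

The irreducible components of $\cC_0$ through $P$ are thus curves, and $\mu$ is a submersion at all but finitely many of their points. Let $Z$ be the disjoint union of their smooth projective models.

\begin{lemma}\label{lem:Z}
We have $\deg K_Z\ge(m-3)b$.
\end{lemma}

\begin{proof}
Let $R\subset Z$ be the reduced divisor of the $b$ points over $P$; it meets every component of $Z$. Let $\Sigma\subset Z$ be the finite set of points which do not map to $L^\circ\times L^\circ$. Let $\alpha$ and $\beta$ be the degrees of the pullbacks of $\cO(1)$ under $s,t:Z\to\PP(L)$.

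Near a point of $\Sigma$, represent $s$ and $t$ by nowhere zero holomorphic vectors. Then $st=hx^2$ for a holomorphic function $h$. This function vanishes at the point, since otherwise all entries of $s$ and $t$ would be nonzero there. So for a fixed $e\in E$, every point of $\Sigma$ is a zero of $s_e$ or of $t_e$, and
\begin{equation}\label{eq:one}
|\Sigma|\le\alpha+\beta .
\end{equation}

We now define some vector bundles on $Z$, using that a subbundle given on a dense open subset of a smooth curve extends uniquely. Let $\cS\subset\cO_Z\otimes\CC^E$ be the subbundle with fiber $s^{-1}L$ away from $\Sigma$. Let $\cQ$ be the quotient bundle, of rank $m-1$, and put $\delta:=\deg\cQ=-\deg\cS$. Let $\cE_s$ and $\cE_t$ be the quotients of $\cO_Z\otimes L$ by the subbundles with generic fibers $\langle x,s\rangle$ and $\langle x,t\rangle$. They also have rank $m-1$.

The degree of $\cE_s$ is that of the pullback of $\cO(1)$ under $s$ followed by the projection from $x$. The map $s$ takes the value $x$ exactly on $R$, and it has nonzero derivative there by \eqref{eq:branch}. The same holds for $t$, so
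$$\deg\cE_s=\alpha-b,\qquad\deg\cE_t=\beta-b .$$
We will twice use the following fact: if a map between bundles of equal rank is generically invertible on each component, then the degree of the source is at most that of the target.

\medskip
\noindent\emph{Step 1: a lower bound for $\delta$.} Consider the map $\varphi:\cO_Z\otimes L\to\cQ$ given by $u\mapsto u/x$. It kills $x$ and $t$, because $x/x=s/s$ and $t/x$ is proportional to $x/s$. Near a point of $R$ we have, modulo $\cS$,
$$\frac ux\equiv\frac ux-\frac us=\theta\,\frac{uy}{x^2}+O(\theta^2).$$
So $\varphi$ takes values in $\cQ(-R)$. Since $xL+yL=\CC^E$, it maps onto $\cQ(-R)$ at the points of $R$. It therefore induces a map $\cE_t\to\cQ(-R)$ which is generically invertible on each component, and
\begin{equation}\label{eq:two}
\beta-b\le\delta-(m-1)b .
\end{equation}
The same argument with $s$ and $t$ exchanged shows that, at a generic point of any component,
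\begin{equation}\label{eq:kernel}
\{u\in L:u/x\in t^{-1}L\}=\langle x,s\rangle .
\end{equation}

\medskip
\noindent\emph{Step 2: an upper bound for $\delta$.} The logarithmic derivative $\xi\mapsto\xi(s)/s$ defines a map $T_Z(-\Sigma)\to\cS/\langle\one\rangle$, which is nonzero on every component. Let $\cN$ be the quotient of $\cS/\langle\one\rangle$ by the line subbundle containing the image. Then $\cN$ has rank $m-1$, and
$$\deg\cN\le-\delta+\deg K_Z+|\Sigma| .$$

We obtain sections of $\cN$ by varying $x$. Since $x$ is generic, the data $(Z,\Sigma,s,t)$ spread out over an \'etale neighbourhood of $x$ in $L$. So over a small Euclidean neighbourhood of $x$ we have a smooth family of compact curves, in which $\Sigma$ extends to disjoint sections. Away from these sections, $(s,t)$ maps to $L^\circ\times L^\circ$, and $st$ is the square of the base point in $T_E$.

Given $u\in L$, lift the constant vector field $u$ locally to a vector field $\tilde u$ on the total space, tangent to the sections. The entries of $s$ have zeros and poles only along the sections, so $\tilde u(s)/s$ is holomorphic, and restricts to a local section of $\cS/\langle\one\rangle$. Two lifts differ along $Z$ by a local section of $T_Z(-\Sigma)$. So we obtain a global map
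$$\psi:\cO_Z\otimes L\to\cN,\qquad u\mapsto\tilde u(s)/s .$$

Consider a generic point of a component of $Z$. There $\mu$ is a submersion, so $s^{-1}L+t^{-1}L=\CC^E$, and $s^{-1}L\cap t^{-1}L$ has dimension two. This intersection is spanned by $\one$ and $\xi(s)/s$, for $\xi$ a nonzero tangent vector of $Z$, because $\xi(s)/s+\xi(t)/t\in\langle\one\rangle$. The fiber of $\cN$ is therefore
$$s^{-1}L/(s^{-1}L\cap t^{-1}L)\cong\CC^E/t^{-1}L .$$
Differentiating the equation $st=x^2$ in $T_E$ along $\tilde u$ gives
$$\frac{\tilde u(s)}s+\frac{\tilde u(t)}t\equiv\frac{2u}x\pmod{\langle\one\rangle}.$$
So $\psi(u)$ corresponds to the class of $2u/x$ in $\CC^E/t^{-1}L$. By \eqref{eq:kernel}, $\psi$ induces a map $\cE_s\to\cN$ which is generically invertible on each component. Hence
\begin{equation}\label{eq:three}
\alpha-b\le-\delta+\deg K_Z+|\Sigma| .
\end{equation}

Adding \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} eliminates $\alpha$, $\beta$, $\delta$ and $|\Sigma|$, and leaves $\deg K_Z\ge(m-3)b$.
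\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus}]
By Lemma~\ref{lem:milnor}, the map $\mu$ is a submersion somewhere, so it is dominant. Let $U$ be a closed Milnor ball around $P$. Remove from $Z$ the $b$ open discs which map to the interior of $U$. Also remove small open discs around the finitely many other points which lie in $\Sigma$ or map to critical points of $\mu$. What remains is a compact surface with boundary $Z'$, embedded in $\cC_0$, along which $\mu$ is a submersion.

Let $\lambda$ be generic and sufficiently close to $x^2$. The fiber $\mu^{-1}(\lambda)$ meets $U$ in the Milnor fiber $A$. Since $\mu$ is a submersion along the compact set $Z'$, and $\cC_0$ is transversal to $\partial U$, the fiber also contains a diffeomorphic copy of $Z'$ which meets $A$ exactly in the $b$ boundary circles of $A$. The union $A\cup Z'$ is connected, because $A$ is connected and meets every component of $Z'$.

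Close the remaining boundary circles of $A\cup Z'$ with discs, and let $g_0$ be the genus of the resulting surface. By Lemmas~\ref{lem:milnor} and~\ref{lem:Z},
$$2g_0-2=(m-2)b+(\deg K_Z+b)\ge2(m-2)b .$$
The genus of a surface is at least that of any connected subsurface. So some component of $\mu^{-1}(\lambda)$ has genus at least $g_0\ge(m-2)b+1$. As $L^\circ\times L^\circ$ is irreducible, monodromy permutes the components of the generic fiber transitively, and they all have the same genus.
\end{proof}

\subsection{The Two Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Take $\Lambda_\sigma$ and $\Lambda_\rho$ from Lemma~\ref{lem:links}. If $m=1$, then both are equal to $\CC^2$ and the fiber is $\CC^*$. So $g(G)=0$, which agrees with both bounds. Now let $m\ge2$. Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:links}
2g(G)-2=\sum_Sn_S\big(r(S)+r(S^c)-m-2\big),
\end{equation}
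where ranks and multiplicities refer to the common matroid of $\Lambda_\sigma$ and $\Lambda_\rho$.

By Proposition~\ref{prop:genus}, the product map of $(\Lambda_\sigma,\Lambda_\sigma)$ is dominant, and each component of its compactified generic fiber has canonical degree at least $(m-2)2^m\ge0$. By Proposition~\ref{prop:formula}, the sum of these degrees is again the right hand side of \eqref{eq:links}. This proves the lower bound.

If $n_S\ne0$, then $S$ and $S^c$ are proper flats, so each has rank at most $m$. The coefficient of $n_S$ in \eqref{eq:links} is then at most $m-2$. Since $\sum_Sn_S\le2\binom{2m-1}m$, the upper bound follows. Equality in the lower bound for $K_{2,m}$ is checked in the next section.
\end{proof}

\section{Examples}

We first evaluate Theorem~\ref{thm:formula} by hand for some graphs whose genus was found in \cite{STW} by other means. We then treat all graphs with six links, which completes the proof of Corollary~\ref{cor:small}.

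The following observation is used throughout. If $S$ and $S^c$ are both independent flats of corank one, then $n_S=1$. Indeed, each of the two product maps then pairs a whole torus with a single point.

\subsection{The Bipartite Graphs \texorpdfstring{$K_{2,m}$}{K2m}}

The graph $K_{2,m}$ consists of $m$ paths of length two with common endpoints, and it becomes minimally rigid when these endpoints are joined. A subgraph on $n'\ge3$ vertices has at most $2n'-4$ edges. So the links are the $2m$ edges, and $N(K_{2,m})=1$.

In a NAC-colouring, either every path has a single colour or none does, since otherwise some four-cycle has exactly one edge of one colour. If $S$ is a union of $j$ paths, then $c(S)=m-j+1$ and $c(S^c)=j+1$, so $S$ contributes nothing. The other $2^m$ colourings take one edge from each path. Here $S$ and $S^c$ are forests with two components, so $n_S=1$ and $|V|-c(S)-c(S^c)=m-2$. Therefore
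$$g(K_{2,m})=(m-2)2^{m-1}+1 .$$

\subsection{Graphs with Six Links}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The two bounds in Theorem~\ref{thm:bounds} coincide for $m=1$ and $m=2$, and the lower bound is at least $17$ for $m\ge4$. So let $m=3$. The space $\Lambda_\sigma\subset\CC^6$ is the kernel of a $2\times6$ matrix, and $r(S)$ is $|S|-2$ plus the rank of the columns indexed by $S^c$. By strict sparsity, sets with three elements have rank three, and sets with five elements have rank four. So no column is zero, and no three columns are proportional. Let $j\le3$ be the number of pairs of proportional columns.

Suppose that $n_S\ne0$. Then $S$ and $S^c$ are proper flats, so neither has five elements, and both have at least two. The rank condition for the flip product gives $r(S^c)=r(S)+3-|S|$. The coefficient of $n_S$ in \eqref{eq:links} is therefore $r(S)+r(S^c)-5=2r(S)-|S|-2$, which is non-negative by strict sparsity. It is positive only if $r(S)=r(S^c)=3$. In that case $|S|=3$, and both the coefficient and $n_S$ are equal to one.

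A three-element set is a flat exactly when its complement contains no proportional pair. Hence $2g(G)-2$ is the number of three-element sets which contain exactly one member of each proportional pair. This gives the following values.
$$\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
2g(G)-2&20&12&8&8\\
g(G)&11&7&5&5
\end{array}$$

It remains to exclude $j=0$, that is, to find a dependent set of at most four links. Let $\Gamma$ be the bipartite graph joining each link $(V_i,S_i)$ to its vertices. It is connected, and has $|V|+6$ nodes and $\sum_i|V_i|=\sum_i(|S_i|+3)/2=|V|+7$ edges. So it has two independent cycles. Hence it contains either two cycles with at most one common node, or three internally disjoint paths between two nodes. In the first case, the two cycles visit links at most $7$ times in total. In the second, the three cycles formed by the paths visit links at most $2\cdot6+2=14$ times. In both cases some cycle of $\Gamma$ visits at most four links.

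Summing the displacements around this cycle gives a linear relation between the corresponding coordinates on $\Lambda_\sigma$. Its coefficients are nonzero, because a generic $\sigma_i$ places the vertices of a link at distinct points. So $j\ge1$, and $g(G)\in\{5,7\}$.
\end{proof}

All of the values $0,1,5,7,17$ appear among the examples of \cite{STW}, so these are exactly the five smallest genera of 1-dof graphs.

We conclude with a remark on the question, raised in \cite{odd}, of which numbers occur as a genus. By Theorem~\ref{thm:bounds}, a graph of genus $g\ge2$ has at most $2\log_2g+2$ links. By \eqref{eq:links}, its genus is determined by a matroid on the set of links. So only finitely many matroids are relevant to any given value of $g$. We do not know a description of the whole set of genera, nor of the graphs which attain the lower bound.

\end{document}
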